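\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{exmp}[equation]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\adj}{adj}

\title[Flat bands and atomic insulators]{Flat bands and atomic insulators for twisted crystallographic groups}
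\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which topological crystalline insulators can be carried by a flat band. For every twisted crystallographic group without particle-hole symmetry, in every dimension, there is a dichotomy. A stably atomic band is exactly flat for some Hamiltonian of finite range. Any other band has width at least $\exp(-\mathrm{poly}(R))$ for every Hamiltonian of range $R$ with a given gap and number of orbitals. In dimension two, the threshold for exact flatness is Gaussian decay of the hopping. We also bound the Chern number in terms of the Gaussian decay rate of the Fermi projection, with a constant which is optimal for the lowest Landau level.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Flat bands entered the theory of topological insulators as lattice substitutes for Landau levels. The models of \cite{TMW,SGKD,NSCM} have a Chern band whose width is much smaller than its gap, and the width can be reduced further by allowing longer hopping (see \cite{LAT}). This raised two questions. Which topological phases can be carried by an exactly flat band? And how flat can the other phases be made?

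The simplest case is that of a crystal with only the translation symmetry $\bZ^2$. An isolated, exactly flat band of a finite range Hamiltonian has zero Chern number \cite{CMST,DR}. On the other hand, Kapit--Mueller \cite{KM} found an exactly flat Chern band whose hopping has Gaussian decay. Read \cite{Read} extended the finite range obstruction to all dimensions and all ten symmetry classes, without point group symmetry. His argument uses the algebraic K-theory of Laurent polynomial rings, so it requires both the width and the long range hopping to vanish exactly.

For a twisted crystallographic group $G$, the phases form the Freed--Moore K-group of the Brillouin torus \cite{FM}. The T-duality theorem of Gomi--Kubota--Thiang \cite{GKT} identifies it with the equivariant K-homology of position space, and identifies the classes supported on $G$-orbits with \emph{atomic insulators}. We call a band \emph{stably atomic} if it becomes atomic after adding an atomic band. These are the band representations of \cite{TQC} together with the fragile bands of \cite{PWV}.

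The purpose of this paper is to show that this boundary in position space is also the boundary for flatness, and that it is stable under approximation. Let $G$ be any twisted crystallographic group without particle-hole symmetry, in any dimension $d$. A stably atomic band is exactly flat for some finite range Hamiltonian. Our main result, Theorem \ref{thm:main}, is that the width $W$ of every other band satisfies
\begin{equation}\label{eq:intro}
W\ \geq\ (\Delta/2)^{(CMR)^m}.
\end{equation}
Here the Hamiltonian has norm at most $1$, range $R$, gap $\Delta$ and $M$ orbitals per unit cell. The constant $C$ depends only on $G$, and $m$ depends only on $d$. The bound applies equally to strong, weak, mirror, glide and higher-order phases, including those detected only by torsion invariants. Since every band can be given width $e^{-cR}$, the form of \eqref{eq:intro} is optimal up to the value of $m$.

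The purely algebraic part of this picture is not new. The construction of flat bands from differences of atomic insulators is that of \cite{Cal}. For $W=0$ and trivial twist, the obstruction can be deduced from Moody's induction theorem \cite{Moody}. The new content is the estimate for $W>0$, and with it the extension to infinite range hopping. We know of no earlier bound of this kind, even for Chern bands.

The proof consists of two steps. First, we write the Hamiltonian as a matrix $A$ of homogeneous polynomials, in variables which are permuted by $G$. We show that the associated Koszul complex is exact with bounds which are uniform over the family of norms $(\|x\|^2+s^{-2}\|Ax\|^2)^{1/2}$, $s\geq W$. Second, if $W$ is small, the pigeonhole principle gives a scale $s$ which is far from all the relevant singular values of $A$. At this scale the complex almost splits, and one summand is a finite resolution of the band by atomic insulators. The permuted variables follow the proof of Moody's theorem by Cliff--Weiss \cite{CW}, and the complex is a form of Beilinson's resolution \cite{Bei}. The bounds come from Hermann's elimination method \cite{Her}; compare \cite{Asc} for its use over valuation rings.

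In Sections \ref{sec:gauss} and \ref{sec:sharp} we obtain sharp results in dimension two. For every $G$, every band is exactly flat for some Hamiltonian with Gaussian hopping, and decay faster than every Gaussian is possible only for stably atomic bands (Theorem \ref{thm:gauss}). Next, consider a homogeneous Fermi projection $p$ of density $\rho$, possibly disordered and in an irrational magnetic field. If its kernel is $O(e^{-a|x-x'|^2})$, then
\begin{equation}\label{eq:intro2}
|\Ch(p)|\leq \frac{\pi\rho}{2a}
\end{equation}
(Theorem \ref{thm:sharp}), and the lowest Landau level shows that the constant is optimal. This threshold concerns the projection itself. It is different from the localization dichotomy for Wannier bases \cite{MPPT,Bols}.

We do not determine the optimal exponent in \eqref{eq:intro}, nor the threshold for exact flatness in dimension $d\geq3$. Particle-hole symmetry is not treated.

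\section{Bands and atomic insulators}\label{sec:bands}
In this section we fix the setting and recall the form of T-duality which we use.

\subsection{Definitions}
Let $(G,\phi,c,\tau)$ be a $d$-dimensional twisted crystallographic group \cite[Section 2]{GKT}. Thus $G$ acts properly, cocompactly and isometrically on a Euclidean space $V$. It has a normal subgroup $\Pi$ which is a lattice of translations, and $P:=G/\Pi$ is finite. The homomorphism $\phi\colon P\to\bZ_2$ marks the antiunitary elements, and $\tau\in H^2(P;{}^\phi\bT)$.

Throughout the paper, $c$ is trivial. This covers all magnetic space groups, with or without spin-orbit coupling, together with finite internal symmetries. We write $G_0$ for the finite subgroup which acts trivially on $V$.

Let $\tilde G$ be the extension of $G$ by $\bT$ defined by $\tau$. It contains $\Pi$ as a normal subgroup. A \emph{representation} of $G$ means a $\phi$-linear isometric action of $\tilde G$ in which $\bT$ acts by scalars. We write $U_g$ for the action of a lift of $g\in G$.

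\begin{defn}
A \emph{band} is a hermitian vector bundle $E$ on the Pontrjagin dual $\hat\Pi$ with a $\phi$-linear isometric action of $\tilde G$, such that $\bT$ acts by scalars and $t\in\Pi$ acts on the fiber $E_\chi$ by $\chi(t)$.
\end{defn}

The Grothendieck group of bands is the group ${}^\phi\K_P^{0,\tau+\sigma}(\hat\Pi)$ of \cite{FM,GKT}, where $\sigma$ is the twist defined by the extension $G\to P$.

A \emph{tight-binding space} is a representation $\sH=\bigoplus_{x\in\bX}\sH_x$, where $\bX\subset V$ is a finite union of $G$-orbits, $\dim\sH_x<\infty$ and $U_g\sH_x=\sH_{gx}$. The Fourier transform identifies $\sH$ with the $L^2$-sections of the band $\cH$ whose fibers are
\[
\cH_\chi:=\Big\{\psi\in\prod_{x\in\bX}\sH_x\ \Big|\ U_t\psi=\chi(t)\psi\text{ for all }t\in\Pi\Big\}.
\]
The norm on $\cH_\chi$ is taken over one unit cell. The rank $M$ of $\cH$ is the number of orbitals per unit cell.

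\begin{defn}
A band is \emph{atomic} if it is isomorphic to the band of a tight-binding space. A band $E$ is \emph{stably atomic} if $E\oplus\cH_1\cong\cH_2$ for some atomic bands $\cH_1,\cH_2$.
\end{defn}

\begin{lem}\label{lem:atomic}
The following hold:
\begin{enumerate}
\item Let a representation be the orthogonal sum of finite dimensional subspaces $\sK_\alpha$ with $U_g\sK_\alpha=\sK_{g\alpha}$, indexed by a $G$-set with finitely many orbits and finite stabilizers. Then it is a tight-binding space.
\item Every band is a direct summand of an atomic band.
\item A band is stably atomic if and only if its K-class lies in the subgroup generated by atomic bands.
\end{enumerate}
\end{lem}
\begin{proof}
Every finite subgroup of $G$ fixes a point of $V$. Hence the index set in (1) has an equivariant map to $V$ with finite fibers, which proves (1).

In particular, the twisted regular representation, with basis $\{\delta_g\}_{g\in G}$, is a tight-binding space. A continuous section $s$ of $E$ defines an equivariant map from its band to $E$ by $\delta_g\mapsto U_gs$. Taking finitely many sections which span every fiber, we get an equivariant surjection onto $E$. This proves (2).

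If $[E]=[\cH_2]-[\cH_1]$, then $E\oplus\cH_1\oplus F\cong\cH_2\oplus F$ for some band $F$. By (2) we may take $F$ atomic, which proves (3).
\end{proof}

\subsection{Crystallographic T-duality}
For a proper $G$-space $Y$, let $\K_*^G(Y)$ denote its $(\phi,\tau)$-twisted equivariant K-homology.

\begin{thm}[{\cite[Sections 4, 5.5 and 7]{GKT}}]\label{thm:GKT}
The partial assembly map
\[
\mu\colon \K_0^G(V)\to{}^\phi\K_P^{0,\tau+\sigma}(\hat\Pi)
\]
is an isomorphism, which agrees with twisted crystallographic T-duality under Poincar\'e duality. It maps the class given by an orbit $Gx$ and a representation of the stabilizer $G_x$ to the corresponding atomic band.
\end{thm}

Thus a band is stably atomic exactly when its T-dual is supported on finitely many orbits. The map $\mu$ is defined by descent along $\Pi$, so it commutes with restriction to subgroups containing $\Pi$.

\section{Flat bands}\label{sec:flat}
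In this section we state the main theorem and derive its consequence for infinite range hopping.

A \emph{Hamiltonian} is a self-adjoint operator $H$ on a tight-binding space which commutes with $G$, has $\|H\|\leq1$, and whose coefficients $H_{xx'}\colon\sH_{x'}\to\sH_x$ are summable in $x'$. It defines a continuous family of operators $H_\chi$ on $\cH_\chi$. It has \emph{range} $R$ if $H_{xx'}=0$ whenever $|x-x'|>R$. We place the band under consideration at energy zero.

\begin{defn}
Let $0\leq W<\Delta\leq1$. We say that $E$ is a band of $H$ with \emph{width} $W$ and \emph{gap} $\Delta$ if the spectrum of $|H|$ does not meet $(W,\Delta)$, and $E$ is isomorphic to the spectral subbundle of $|H|$ for $[0,W]$. If $W=0$, we say that $E$ is an \emph{exactly flat} band of $H$.
\end{defn}

There may be other bands both above and below $E$, and no condition is imposed on their dispersion.

\begin{thm}\label{thm:main}
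There are constants $m=m(d)$ and $C=C(G,\Pi)$ such that the following hold for every band $E$.
\begin{enumerate}
\item If $E$ is stably atomic, then it is an exactly flat band of a Hamiltonian of finite range.
\item Suppose that $E$ is not stably atomic. Let $H$ be a Hamiltonian of range $R\geq1$ with $M$ orbitals per unit cell, which has $E$ as a band with width $W$ and gap $\Delta$. Then
\[
W\geq(\Delta/2)^{(CMR)^m}.
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
For a band $E$, the following are equivalent:
\begin{enumerate}
\item $E$ is stably atomic.
\item $E$ is an exactly flat band of a Hamiltonian of finite range.
\item $E$ is an exactly flat band of a Hamiltonian with $\|H_{xx'}\|=O(e^{-|x-x'|^\alpha})$ for some $\alpha>m(d)$.
\end{enumerate}
\end{cor}
\begin{proof}
It remains to show that (3) implies (1). Let $\Delta$ be the gap of $H$, and let $H^{(R)}$ be its truncation to range $R$. For large $R$ we have $\|H-H^{(R)}\|\leq\varepsilon_R:=e^{-R^\alpha/2}$. The gap stays open along the segment from $H$ to $H^{(R)}$. So $(1+\varepsilon_R)^{-1}H^{(R)}$ has $E$ as a band with width $\varepsilon_R$ and gap $\Delta/2$. If $E$ were not stably atomic, we would have $\varepsilon_R\geq(\Delta/4)^{(CMR)^m}$, which is false for large $R$.
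\end{proof}

\begin{rmk}
Some restriction on the decay is necessary. Embed any band $E$ into an atomic band, and approximate the complementary projection by a $G$-invariant self-adjoint operator of finite range. The spectral projection of this operator near $1$ is real analytic on $\hat\Pi$, so its coefficients decay exponentially. Its kernel is isomorphic to $E$. Truncating it gives $W\leq e^{-cR}$ for large $R$, with $M$ and $\Delta$ fixed.
\end{rmk}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We first prove (1), following \cite{Cal}. If $E\oplus\cH_1\cong\cH_2$, there is an equivariant surjection $\cH_2\to\cH_1$ with kernel $E$. Approximate it by an operator of finite range and average over $P$. We get an equivariant surjection $\Psi$ of finite range whose kernel is still isomorphic to $E$. A positive multiple of $\Psi^*\Psi$ is the desired Hamiltonian.

The rest of this section proves (2). Let $H$, $R$, $M$, $W$, $\Delta$ be as in the statement, and set $r:=M-\operatorname{rank}E$. Since $E$ is not stably atomic, $0<r<M$.

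\subsection{Homogeneous coordinates}
\begin{lem}\label{lem:lambda}
There are an integer $n$, bounded in terms of $d$, and an action of $G$ on $\bZ^n$ of the form $g\alpha=\pi_g\alpha+b_g$, where the $\pi_g$ are permutation matrices, such that $\Pi$ acts freely by translations. Moreover, there is a constant $C_0$ such that every $\bX$ has an equivariant map $\lambda\colon\bX\to\bZ^n$ with
\[
\sum_i\lambda_i(x)=0,\qquad|\lambda_i(x)-\lambda_i(x')|\leq C_0(|x-x'|+1).
\]
\end{lem}
\begin{proof}
Take a point of $V$ and let $x_0$ be the barycenter of its images under a set of representatives of $G/\Pi$. Then $gx_0-x_0\in|P|^{-1}\Pi$ for all $g$, so $x_0+|P|^{-1}\Pi$ is $G$-invariant.

Choose a basis of the lattice dual to $|P|^{-2}\Pi$. Let $\xi_1,\dots,\xi_n$ be the distinct images of its elements under $\pm1$ and the linear parts of $G$. The order of a finite subgroup of $\mathrm{GL}_d(\bZ)$ is bounded in terms of $d$, and hence so is $n$. Set $\lambda^0_i(x):=\xi_i(x-x_0)$. Then $\sum_i\lambda_i^0=0$ and
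\[
\lambda^0(gx)=\pi_g\lambda^0(x)+b_g,\qquad b_g:=\lambda^0(gx_0)\in\bZ^n,
\]
where $\pi$ is the permutation action on the $\xi_i$. This defines the action on $\bZ^n$.

For one point $x$ in each orbit of $\bX$, take a nearest point of $x_0+|P|^{-1}\Pi$ and let $\bar x$ be its average over $G_x$. Since $|G_x|$ divides $|P|$, we have $\bar x\in x_0+|P|^{-2}\Pi$. Also $\bar x$ is fixed by $G_x$, and $|x-\bar x|$ is bounded independently of $x$. Set $\lambda(gx):=\lambda^0(g\bar x)$.
\end{proof}

Let $R_1:=\lceil C_0(R+1)\rceil$ and $\one:=(1,\dots,1)$. Let $S=\bigoplus_lS_l$ be the graded ring $\bC[z_1,\dots,z_n]$, with the monomials as an orthonormal basis. The group $G$ acts $\phi$-linearly on $S$ by permuting the variables. Define
\[
A\colon S_l\otimes\sH\to S_{l+nR_1}\otimes\sH,\qquad
A(f\otimes\psi):=\sum_{x}z^{R_1\one+\lambda(x)-\lambda(x')}f\otimes H_{xx'}\psi
\]
for $\psi\in\sH_{x'}$. This map is $S$-linear and $G$-equivariant. On the fiber at $\chi$ it is an $M\times M$ matrix $A_\chi(z)$ of homogeneous polynomials of degree $nR_1$.

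\begin{lem}\label{lem:A}
The following hold:
\begin{enumerate}
\item $A_\chi(\one)=H_\chi$. For each $z\in\bT^n$, the matrix $A_\chi(z)$ has $r$ singular values in $[\Delta,1]$, and the others lie in $[0,W]$.
\item On $S_l\otimes\sH$, the spectrum of $|A|=(A^*A)^{1/2}$ has at most $M\dim S_l$ points. Each of its spectral subspaces is a tight-binding space.
\end{enumerate}
\end{lem}
\begin{proof}
For $z\in\bT^n$, let $z^\lambda$ denote multiplication by the function $x\mapsto z^{\lambda(x)}$. Then $A(z)=z^{R_1\one}z^\lambda Hz^{-\lambda}$, and $z^{-\lambda}$ maps $\cH_\chi$ unitarily onto some $\cH_{\chi'}$. This proves (1).

Say that the summand $z^\beta\otimes\sH_x$ has \emph{center} $\lambda(x)-\beta\in\bZ^n$. The map $A$ shifts all centers by $-R_1\one$, so $A^*A$ preserves the decomposition of $S_l\otimes\sH$ by centers. An element $g\in G$ maps the summand with center $\alpha$ onto the one with center $g\alpha$. The group $\Pi$ acts freely on the centers, and the total dimension of the summands modulo $\Pi$ is $M\dim S_l$. Now (2) follows from Lemma \ref{lem:atomic} (1).
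\end{proof}

\begin{rmk}
The summand with center $\alpha$ is the space of wave functions supported in the polytope $\{x\mid\lambda_i(x)\geq\alpha_i\text{ for all }i\}$, and $A$ acts on it as $H$. So the small singular vectors of $A$ are approximate compact localized states.
\end{rmk}

\subsection{Syzygies with bounds}
In this subsection, $|\cdot|$ denotes the sum of the absolute values of the coefficients of a polynomial, or of a vector of polynomials. It is essential that the bound in the next lemma does not depend on the coefficients of $\Phi$.

\begin{lem}\label{lem:Hermann}
For each $n\geq0$ there is an integer $\kappa_n\geq1$ with the following property. Let $2\leq D\leq L$. Let $\Phi\colon F\to F'$ be a degree preserving homomorphism of graded free $\bC[z_1,\dots,z_n]$-modules, each with a basis of at most $D$ elements of degrees in $[0,D]$. Then every homogeneous $x\in\ker\Phi$ of degree at most $L$ is a finite sum $x=\sum_if_ix_i$, where the polynomials $f_i$ and the elements $x_i\in\ker\Phi$ are homogeneous, $\deg f_i+\deg x_i=\deg x$, and
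\[
\deg x_i\leq D^{\kappa_n},\qquad\sum_i|f_i||x_i|\leq\exp(L^{\kappa_n})|x|.
\]
\end{lem}
\begin{proof}
We use induction on $n$. For $n=0$ write $x=1\cdot x$. If $\Phi=0$, expand $x$ in the basis. Otherwise we keep a maximal linearly independent set of rows of $\Phi$, which does not change the kernel. The maximal minors are homogeneous of degree at most $D^2$.

Let $f$ be a maximal minor with the largest supremum norm on the unit sphere of $\bC^n$. After a unitary change of variables and a rescaling of one row, this norm is $1$ and $f(0,\dots,0,1)=1$. Thus $f$ is monic in $z_n$, of degree $e:=\deg f$. By Cauchy's estimates, every maximal minor $f'$ satisfies $|f'|\leq\exp(c_nD^2)$, where $c_n$ depends only on $n$. The change of variables distorts $|\cdot|$ by at most $n^{L/2}$ in degrees at most $L$.

Call a coordinate of $F$ \emph{free} if its column does not occur in $f$. An element of $\ker\Phi$ is determined by its free coordinates. For each free index $j$, Cramer's rule gives a homogeneous $w_j\in\ker\Phi$ of degree at most $D^2+D$. Its $j$-th coordinate is $f$, its other free coordinates vanish, and the remaining coordinates are maximal minors up to sign.

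Divide each free coordinate of $x$ by $f$ with respect to $z_n$:
\[
x^{(j)}=q_jf+y_j,\qquad\deg_{z_n}y_j<e.
\]
Long division takes at most $L+1$ steps, so $|q_j|\leq(L+1)(1+|f|)^{L+1}|x|$. The element $y:=x-\sum_jq_jw_j\in\ker\Phi$ has free coordinates $y_j$. Hence $fy=\sum_jy_jw_j$, which implies $\deg_{z_n}y<D^2$. The terms $q_jw_j$ have the required form, and $|y|\leq\exp(L^{c_n'})|x|$.

The elements of $F$ of degree less than $D^2$ in $z_n$ form a graded free $\bC[z_1,\dots,z_{n-1}]$-module. The map $\Phi$ sends it into the module of elements of $F'$ of degree less than $D^2+D$ in $z_n$. Both modules have bases of at most $D^4$ elements, of degrees at most $D^4$. Applying the induction hypothesis to $y$, with $(D^4,L^4)$ in place of $(D,L)$, finishes the proof.
\end{proof}

\subsection{The Koszul complex}
Let $I\subset S_1$ be the space of linear forms vanishing at $\one$. It has the basis $\ell_i:=z_i-z_1$, $2\leq i\leq n$. Consider the augmented Koszul complex
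\[
0\to K_{n-1}\xrightarrow{\partial}\cdots\xrightarrow{\partial}K_0\xrightarrow{\partial}K_{-1}\to0,\qquad
K_j:=\Lambda^jI\otimes S,\quad K_{-1}:=S/IS.
\]
It is an exact $G$-equivariant complex of graded $S$-modules. Its degree $l$ part is $K_{j,l}=\Lambda^jI\otimes S_{l-j}$ for $j\geq0$. We identify $K_{-1,l}$ with $\bC$ by evaluation at $\one$.

The map $A$ acts on $K_j\otimes\sH$ and commutes with $\partial$. On $K_{-1,l}\otimes\sH=\sH$ it acts as $H$. For $s>0$ we define the Hilbert norm
\[
\|x\|_s^2:=\|x\|^2+s^{-2}\|Ax\|^2
\]
on $K_{j,l}\otimes\sH$ and on its fibers $K_{j,l}\otimes\cH_\chi$. Set
\[
D:=2^{n+1}nMR_1,\qquad L:=D^{\kappa_n}+D.
\]

\begin{prp}\label{prp:exact}
There is $\kappa$, depending only on $n$, such that the following holds with $B:=\exp(D^\kappa)\Delta^{-M}$. Let $\chi\in\hat\Pi$, $j\geq-1$ and $s\geq W$, $s>0$. If $x\in K_{j,L}\otimes\cH_\chi$ and $\partial x=0$, then $x=\partial y$ for some $y\in K_{j+1,L}\otimes\cH_\chi$ with $\|y\|_s\leq B\|x\|_s$.
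\end{prp}
\begin{proof}
We fix $\chi$ and write $A$ for $A_\chi$. The symbol $\lesssim$ means an inequality up to a factor $\exp(D^\kappa)$, with $\kappa$ depending only on $n$. All elements below are homogeneous of degree at most $L+2D$. In these degrees the norms $|\cdot|$ and $\|\cdot\|$ are equivalent in the sense of $\lesssim$. Multiplication by a polynomial $f$ commutes with $A$, so $\|fx\|_s\lesssim|f|\|x\|_s$. The same applies to the exterior product with $\ell_i$.

\emph{Step 1.} A homogeneous polynomial $f$ can be written as
\[
f=f(\one)z_1^{\deg f}+\sum_i\ell_if_i,\qquad|f_i|\lesssim|f|.
\]
For a cycle $x$ with $j\geq1$, and for any $x$ with $j=0$, we have $\ell_ix=\partial(\ell_i\wedge x)$. For $j=-1$ we have $\ell_ix=0$. Hence in all these cases
\begin{equation}\label{eq:step1}
fx-f(\one)z_1^{\deg f}x=\partial y\quad\text{for some $y$ with }\|y\|_s\lesssim|f|\|x\|_s.
\end{equation}
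In the variables $z_1,\ell_2,\dots,\ell_n$, the Koszul complex has the standard contraction, given by the exterior derivative in the $\ell_i$ divided by the degree. So there is a degree preserving linear map $h$ with $\partial hx=x$ for all cycles $x$, and $\|hx\|\lesssim\|x\|$. It need not commute with $A$.

\emph{Step 2.} Set $e:=rnR_1\leq D$. We claim that every cycle $x$ of degree $L-e$ satisfies
\begin{equation}\label{eq:step2}
z_1^ex=\partial y\quad\text{for some $y$ with }\|y\|_s\lesssim\Delta^{-r}\|x\|_s.
\end{equation}
Choose an orthonormal eigenbasis of $H_\chi$, with the $r$ eigenvalues of modulus at least $\Delta$ first. Write $A$ in blocks and set
\[
A=\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix},\qquad
f:=\det A_{11},\qquad
A^\sharp:=\begin{pmatrix}\adj A_{11}&0\\0&0\end{pmatrix},
\]
where $A_{11}$ is of size $r$. Then $\deg f=e$, $|f(\one)|\geq\Delta^r$, and
\[
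\Theta:=fA-AA^\sharp A=\begin{pmatrix}0&0\\0&fA_{22}-A_{21}(\adj A_{11})A_{12}\end{pmatrix}.
\]
The nonzero entries of $\Theta$ are minors of $A$ of size $r+1$. By Lemma \ref{lem:A} (1) they are bounded by $W$ on $\bT^n$, and hence so are their coefficients. In the same way, the coefficients of $f$, $A$ and $A^\sharp$ are bounded by $1$.

Both $x$ and $Ax$ are cycles. Put
\[
w:=(f-A^\sharp A)hx+A^\sharp hAx.
\]
Since $f$, $A$ and $A^\sharp$ commute with $\partial$, we have
\[
\partial w=(f-A^\sharp A)x+A^\sharp Ax=fx,\qquad Aw=\Theta hx+AA^\sharp hAx.
\]
Therefore $\|w\|\lesssim\|x\|$ and $\|Aw\|\lesssim W\|x\|+\|Ax\|\leq2s\|x\|_s$. That is, $\|w\|_s\lesssim\|x\|_s$. Together with \eqref{eq:step1}, this proves \eqref{eq:step2}.

\emph{Step 3.} Let $x$ be a cycle of degree $L$. If $j=-1$, then $x=z_1^ex_0$ with $\|x_0\|_s=\|x\|_s$, and \eqref{eq:step2} applies. If $j\geq0$, consider the homomorphism of free modules
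\[
\Phi(v,v'):=(Av-sv',\ \partial v),\qquad v,v'\in K_j\otimes\cH_\chi,
\]
where the second component is omitted for $j=0$. After raising the degrees of $v$ and $\partial v$ by $nR_1$, it satisfies the assumptions of Lemma \ref{lem:Hermann}. Its kernel consists of the pairs $(v,s^{-1}Av)$, where $v$ is a cycle if $j\geq1$ and is arbitrary if $j=0$. The norm of such a pair is $\|v\|_s$. Hence
\[
x=\sum_if_ix_i,\qquad\deg x_i\leq D^{\kappa_n},\qquad\sum_i|f_i|\|x_i\|_s\lesssim\|x\|_s,
\]
and the $x_i$ are cycles if $j\geq1$. By the choice of $L$ we have $\deg f_i\geq e$. Set
\[
x_0:=\sum_if_i(\one)z_1^{\deg f_i-e}x_i.
\]
Then $\|x_0\|_s\lesssim\|x\|_s$. By \eqref{eq:step1}, $x-z_1^ex_0=\partial y$ with $\|y\|_s\lesssim\|x\|_s$. In particular $z_1^ex_0$ is a cycle. So is $x_0$, because multiplication by $z_1$ is injective on each $K_i$, $i\geq-1$. Applying \eqref{eq:step2} to $x_0$ finishes the proof.
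\end{proof}

\subsection{Resolution by atomic insulators}
\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Set $C_j:=K_{j,L}\otimes\sH$. Let $b\geq1$ bound the norm of $\partial$ in degrees $L$ and $L+nR_1$; we may take $b=\exp(D^\kappa)$ after enlarging $\kappa$. By Lemma \ref{lem:A} (2), the spectra of $|A|$ on $C_0,\dots,C_{n-1}$ together have at most $\nu:=nM(L+1)^n$ points. Put $\eta:=(8bB)^{-1}$. We assume
\begin{equation}\label{eq:small}
W<\Delta\eta^{2\nu+2}
\end{equation}
and show that $E$ is stably atomic.

One of the $\nu+1$ intervals $(\Delta\eta^{2i+2},\Delta\eta^{2i})$, $0\leq i\leq\nu$, contains none of these $\nu$ points. Write it as $(\eta s,s/\eta)$. It lies in $(W,\Delta)$, so it also misses the spectrum of $|A|=|H|$ on $C_{-1}$. Decompose $C_j=C_j^-\oplus C_j^+$ into the spectral subspaces of $|A|$ below and above this interval. The decomposition is $G$-invariant, and it is orthogonal for both $\|\cdot\|$ and $\|\cdot\|_s$. The band of $C_{-1}^-$ is $E$. For $j\geq0$, the band of $C_j^-$ is atomic by Lemma \ref{lem:A} (2) and Lemma \ref{lem:atomic} (1).

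We now work on each fiber and estimate the off-diagonal blocks of $\partial$. Let $x\in C_j^-$, and let $y$ be the component of $\partial x$ in $C_{j-1}^+$. Then
\[
\|Ay\|\leq\|A\partial x\|=\|\partial Ax\|\leq b\eta s\|x\|,\qquad\|y\|\leq\frac{\eta}{s}\|Ay\|\leq b\eta^2\|x\|.
\]
So $\|y\|_s\leq2b\eta\|x\|_s$. Next let $x\in C_j^+$, and let $y$ be the component of $\partial x$ in $C_{j-1}^-$. Then
\[
\|y\|_s\leq2\|y\|\leq2b\|x\|\leq\frac{2b\eta}{s}\|Ax\|\leq2b\eta\|x\|_s.
\]

Let $\partial^\dagger$ be the adjoint of $\partial$ for $\|\cdot\|_s$. By Proposition \ref{prp:exact}, the complex is exact and $\partial$ is bounded below by $B^{-1}$ on the orthogonal complement of its kernel. Hence $\partial+\partial^\dagger$ is invertible on $\bigoplus_jC_j$, with inverse of norm at most $B$. Its off-diagonal part has norm at most $4b\eta=(2B)^{-1}$. So its diagonal part is invertible as well.

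The block of $\partial+\partial^\dagger$ on $\bigoplus_jC_j^-$ is $G$-equivariant, depends continuously on $\chi$, and changes the parity of $j$. It therefore gives an isomorphism of bands
\[
E\oplus C_1^-\oplus C_3^-\oplus\cdots\ \cong\ C_0^-\oplus C_2^-\oplus\cdots.
\]
Thus $E$ is stably atomic, contrary to the hypothesis, and \eqref{eq:small} must fail.

Finally, $\eta\geq\frac18\exp(-2D^\kappa)\Delta^M$, and $\nu$ is at most a power of $D$ depending only on $n$. So $\Delta\eta^{2\nu+2}\geq(\Delta/2)^{D^m}$ for some $m$ depending only on $n$. Since $D\leq CMR$ and $n$ is bounded in terms of $d$, this proves the theorem.
\end{proof}

\section{The Gaussian threshold in dimension two}\label{sec:gauss}
In this section we find the exact threshold in Corollary \ref{cor:main} for $d=2$. An operator has \emph{Gaussian decay} if $\|H_{xx'}\|=O(e^{-a|x-x'|^2})$ for some $a>0$. It has \emph{super-Gaussian decay} if this holds for every $a>0$.

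\begin{thm}\label{thm:gauss}
Let $d=2$. The following hold:
\begin{enumerate}
\item Every band is an exactly flat band of a Hamiltonian with Gaussian decay.
\item A band is an exactly flat band of a Hamiltonian with super-Gaussian decay if and only if it is stably atomic.
\end{enumerate}
\end{thm}

We write the characters of $\Pi$ as $\chi_k(t)=e^{-ik\cdot t}$.

\subsection{Super-Gaussian decay}
Identify $\Pi$ with $\bZ^d$. Let $\hat\Pi_\bC:=\bC^d/2\pi\bZ^d$, and for $y\in\bR^d$ let $T_y:=\{k+iy\mid k\in\hat\Pi\}$. The next lemma is an instance of the probabilistic form of the Wiman--Valiron method (see \cite{Hay}).

\begin{lem}\label{lem:WV}
Let $f(\zeta)=\sum_{t\in\bZ^d}c_te^{-it\cdot\zeta}$ be nonzero. Suppose that
\[
F(y):=\log\sum_t|c_t|e^{t\cdot y}\leq C+b|y|^2
\]
for all $y$, where $b<1/(8d)$. Then $f$ has no zero on $T_y$ for some $y$.
\end{lem}
\begin{proof}
The numbers $p_t:=|c_t|e^{t\cdot y-F(y)}$ form a probability distribution on $\bZ^d$. If some $p_t>1/2$, then one term of $f$ dominates the sum of the others on $T_y$, and we are done. Otherwise, for every $y$,
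\[
\sum_j\partial_j^2F=\frac12\sum_{t,t'}p_tp_{t'}|t-t'|^2\geq\frac12\Big(1-\sum_tp_t^2\Big)\geq\frac14.
\]
Then $F(y)-|y|^2/(8d)$ is subharmonic and tends to $-\infty$ at infinity. This contradicts the maximum principle.
\end{proof}

Choosing a unit cell, we identify $\sH$ with $\ell^2(\bZ^d;\bC^M)$, and $H$ with convolution by matrices $H(t)$. The internal group $G_0$ commutes with $\Pi$ and acts on $\bC^M$.

\begin{prp}\label{prp:trivial}
Let $d\leq3$, and let $E$ be an exactly flat band of $H$ of rank $M-r$. Suppose that $\|H(t)\|=O(e^{-a|t|^2})$ with $a>2dr$. Then $E$ is $G_0$-equivariantly isomorphic to the product bundle $\hat\Pi\times E_0$, where $E_0$ is its fiber at $k=0$.
\end{prp}
In particular, all Chern numbers of $E$ vanish. If $G_0$ contains a time reversal of square $-1$, so do the strong and weak $\bZ_2$ invariants.
\begin{proof}
The matrix $h(\zeta):=\sum_tH(t)e^{-it\cdot\zeta}$ is holomorphic on $\hat\Pi_\bC$, and
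\[
\sum_t\|H(t)\|e^{t\cdot y}\leq Ce^{|y|^2/4a}.
\]
Its minors of size $r+1$ vanish on $T_0$, and hence everywhere. For $g\in G_0$, the matrix $U_gh(\zeta)U_g^{-1}$ equals $h(\zeta)$ if $\phi(g)=0$, and $h(-\bar\zeta)$ if $\phi(g)=1$. Note that $\zeta\mapsto-\bar\zeta$ preserves each $T_y$.

Let $f(\zeta)$ be the determinant of the compression of $h(\zeta)$ to $E_0^\perp$. Then $f(0)\neq0$, and $f$ satisfies the assumption of Lemma \ref{lem:WV} with $b=r/(4a)$. Choose $y$ such that $f$ has no zero on $T_y$. On $T_y$ the matrix $h$ has rank $r$, and its kernel meets $E_0^\perp$ trivially. So the orthogonal projection onto $E_0$ is a $G_0$-equivariant trivialization of $\ker h$ over $T_y$.

It remains to compare $T_y$ with $T_0$. The kernel sheaf $\mathscr E$ of $h\colon\mathcal O^M\to\mathcal O^M$ is a second syzygy. Hence it is locally free outside an analytic set $Z$ of codimension at least $3$ \cite[Chapter II, Section 1.1]{OSS}. Where $h$ has rank $r$, the sheaf $\mathscr E$ is locally free and its fibers are the pointwise kernels.

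The set $Z$ is empty for $d\leq2$ and discrete for $d=3$. Since $\hat\Pi$ is compact, the image of $Z$ in $\bR^d$ is a closed discrete set, and it contains neither $0$ nor $y$. Join $0$ to $y$ by a path which avoids it. Over the product of $\hat\Pi$ with this path, $\mathscr E$ is a $G_0$-equivariant vector bundle. So its restrictions to $T_0$ and $T_y$ are equivariantly isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss} (2)]
One direction is Theorem \ref{thm:main} (1). Conversely, let $E$ be exactly flat with super-Gaussian decay, and set $\xi:=\mu^{-1}[E]\in\K_0^G(V)$. Choose an invariant triangulation of $V$ in which stabilizers fix their cells pointwise, and let $V^i$ be its skeleta. Every $2$-cell has stabilizer $G_0$.

Let $G':=\Pi\times G_0$. By Proposition \ref{prp:trivial}, the restriction of $E$ to $G'$ is the atomic band induced from the representation $E_0$ of $G_0$. By Theorem \ref{thm:GKT}, the restriction of $\xi$ to $G'$ comes from the orbit of a vertex. So it vanishes in $\K_0^{G'}(V,V^1)$.

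The group $\K_0^G(V,V^1)$ is a sum of copies of $\K_{-2}^{G_0}(\mathrm{pt})$, one for each orbit of $2$-cells. Each component is obtained by restricting to $G_0$ and to one open cell. Hence the restriction $\K_0^G(V,V^1)\to\K_0^{G'}(V,V^1)$ is injective, and $\xi$ comes from $\K_0^G(V^1)$.

The group $\K_0^G(V^1,V^0)$ is a sum of groups $\K_{-1}$ of twisted group algebras of finite groups. Since $c$ is trivial, these algebras are ungraded. They are sums of matrix algebras over $\bR$, $\bC$ and $\mathbb H$, for each of which the topological $\K_{-1}$ vanishes. So $\xi$ comes from $\K_0^G(V^0)$. By Theorem \ref{thm:GKT} and Lemma \ref{lem:atomic} (3), $E$ is stably atomic.
\end{proof}

\subsection{Construction of Gaussian flat bands}
We may assume that the band $E$ and the action on it are smooth. Fix an origin of $V$ and write $gx=\bar gx+v_g$. A unitary connection $\nabla$ on $E$ defines self-adjoint \emph{position operators} $X_\xi:=i\nabla_\xi$, $\xi\in V^*$, on $L^2(\hat\Pi;E)$. They satisfy $U_t^{-1}X_\xi U_t=X_\xi+\xi\cdot t$ for $t\in\Pi$. We call $\nabla$ \emph{covariant} if, for all $g\in G$,
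\[
U_g^{-1}X_\xi U_g=X_{\bar g^{T}\xi}+\xi\cdot v_g.
\]

\begin{lem}\label{lem:YM}
If $d=2$, every band is isomorphic to one which has a covariant connection with parallel curvature.
\end{lem}
\begin{proof}
Let $g*\nabla$ be the connection whose position operators are $U_g(X_{\bar g^T\xi}+\xi\cdot v_g)U_g^{-1}$. This defines an affine action of $G$ on unitary connections, whose fixed points are the covariant ones. The subgroup $\Pi$ acts trivially, so a fixed point exists by averaging over $P$.

The connection $g*\nabla$ is obtained by transporting $\nabla$ along a unitary or antiunitary bundle map covering an isometry of $\hat\Pi$, and then adding a constant scalar $1$-form. Both operations preserve the Yang--Mills heat equation. By R\aa de's theorem \cite[Theorems 1 and 2]{Rade}, on a closed surface this equation has a unique solution for all time, which converges in $H^1$ to a Yang--Mills connection. If the initial connection is covariant, then so is the limit.

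The limit becomes smooth after an $H^2$, hence continuous, unitary gauge transformation \cite{Uhl}. We transport the action of $G$ by the same transformation. The transported action intertwines smooth connections, so it is smooth. On a surface, the Yang--Mills equation says that the curvature is parallel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss} (1)]
Take a connection as in Lemma \ref{lem:YM}. Call a continuous section $s$ \emph{Gaussian} if $\|e^{X_\xi}s\|_{L^2}\leq Ce^{C|\xi|^2}$ for some $C$ and all $\xi\in V^*$. By covariance, $G$ preserves the Gaussian sections. For two such sections,
\[
|\langle s,U_ts'\rangle|=e^{-\xi\cdot t}\,|\langle e^{X_\xi}s,U_te^{-X_\xi}s'\rangle|\leq C^2e^{2C|\xi|^2-\xi\cdot t}.
\]
Taking $\xi=t/(4C)$ shows that $\langle s,U_ts'\rangle$ has Gaussian decay in $t$.

We show that Gaussian sections are uniformly dense. Write $[X_1,X_2]=i\beta$, where $\beta$ is a parallel self-adjoint endomorphism. The parallel transports $T(\xi):=e^{iX_\xi}$ commute with $\beta$, and satisfy
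\[
T(\xi)T(\xi')=e^{-i\beta\,\xi\wedge\xi'/2}\,T(\xi+\xi').
\]
Let $\gamma_\varepsilon$ be the Gaussian probability density of variance $\varepsilon$ on $V^*$. For a continuous section $s$, the sections $s_\varepsilon:=\int\gamma_\varepsilon(\xi')T(\xi')s\,d\xi'$ converge uniformly to $s$ as $\varepsilon\to0$. Moreover
\[
T(\xi)s_\varepsilon=\int\gamma_\varepsilon(\xi'-\xi)\,e^{-i\beta\,\xi\wedge\xi'/2}\,T(\xi')s\,d\xi'.
\]
The right hand side is entire in $\xi$, with norm at most $Ce^{C|\xi|^2}$. By the spectral theorem, $s_\varepsilon$ is Gaussian.

Choose finitely many Gaussian sections which span every fiber. As in Lemma \ref{lem:atomic} (2), they define an equivariant surjection $\Psi\colon\cH\to E$ from an atomic band. The operator $\Psi^*\Psi$ has Gaussian decay and constant rank $N=\operatorname{rank}E$. Write
\[
\det(u-\Psi_\chi^*\Psi_\chi)=u^{M-N}q_\chi(u).
\]
The coefficients of $q_\chi$ are real $P$-invariant functions of $\chi$, and $q_\chi(0)$ never vanishes. Gaussian decay is preserved by sums and products, so the $G$-invariant self-adjoint operator $q(\Psi^*\Psi)$ has Gaussian decay. It equals $q_\chi(0)$ times the projection onto $\ker\Psi_\chi$. Hence its kernel is isomorphic to $E$, and a positive multiple of it is the desired Hamiltonian.
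\end{proof}

\begin{rmk}
Truncation now shows that in dimension two every band has width at most $e^{-cR^2}$ at large range $R$, with $M$ and $\Delta$ fixed. Theorem \ref{thm:gauss} (2) concerns exactly flat bands. It does not show that the exponent $m$ in Theorem \ref{thm:main} can be taken to be $2$.
\end{rmk}

\section{The sharp constant, with disorder and irrational flux}\label{sec:sharp}
In this section we drop periodicity and bound the Gaussian decay rate of the Fermi projection itself.

We use the framework of \cite{BES}. Let $\bZ^2$ act on a probability space $\Omega$, preserving the measure. Let $\sK$ be a separable Hilbert space, and let $U_t$ be the magnetic translations on $\ell^2(\bZ^2;\sK)$ for an arbitrary constant magnetic field. Continuum models are included by taking $\sK=L^2([0,1)^2)$.

Let $\cN$ be the von Neumann algebra of essentially bounded measurable families $(a_\omega)_{\omega\in\Omega}$ with $U_ta_\omega U_t^*=a_{t\omega}$. It has the semifinite trace $\cT(a):=\int\operatorname{Tr}a_\omega(0,0)\,d\omega$. The automorphisms $\alpha_k:=\operatorname{Ad}e^{ik\cdot X}$, where $X$ is the lattice position, preserve $\cT$. Let $\delta_j=i[X_j,\cdot\,]$ be their generators. The Chern number of a smooth projection of finite trace is
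\[
\Ch(p):=2\pi i\,\cT(p[\delta_1p,\delta_2p]).
\]

\begin{thm}\label{thm:sharp}
Let $p\in\cN$ be a projection with $\rho:=\cT(p)<\infty$. If $\|p_\omega(x,x')\|\leq Ce^{-a|x-x'|^2}$ for almost every $\omega$, then
\[
|\Ch(p)|\leq\frac{\pi\rho}{2a}.
\]
\end{thm}
\begin{proof}
By the Schur test, $\alpha_k(p)$ extends to an entire family of idempotents $p(\zeta)\in\cN$, $\zeta=k+iy\in\bC^2$, with $\|p(\zeta)\|\leq C'e^{|y|^2/4a}$. Let $q(\zeta)$ and $q'(\zeta)$ be the orthogonal projections onto the ranges of $p(\zeta)$ and $p(\zeta)^*$. These are smooth families of projections of trace $\rho$, and $q(\zeta+k)=\alpha_k(q(\zeta))$ for real $k$. The same identity holds for $q'$.

The $2$-form $\cT(q\,dq\wedge dq)$ on $\bC^2$ is closed and invariant under real translations. So its coefficient of $dk_1\wedge dk_2$ does not depend on $y$. Arguing in the same way for $q'$, we get
\[
\Ch(q(\zeta))=\Ch(q'(\zeta))=\Ch(p).
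\]
Set $b_j(q):=(1-q)(\delta_jq)q$, and let $\|\cdot\|_2$ be the $L^2$-norm of $\cT$. The Cauchy--Schwarz inequality gives the familiar trace inequality (cf.\ \cite{Roy})
\begin{equation}\label{eq:trace}
|\Ch(q)|=2\pi|\cT(b_1^*b_2-b_2^*b_1)|\leq2\pi\big(\|b_1(q)\|_2^2+\|b_2(q)\|_2^2\big).
\end{equation}

On the range of $q'(\zeta)$ we have $1\leq p(\zeta)^*p(\zeta)\leq\|p(\zeta)\|^2$. Define
\[
u:=\cT\big(\log(p(\zeta)^*p(\zeta)+1-q'(\zeta))\big).
\]
This function depends only on $y$, and
\begin{equation}\label{eq:upper}
u(0)=0,\qquad u(y)\leq2\rho\log C'+\frac{\rho}{2a}|y|^2.
\end{equation}

We compute its Laplacian near a point $\zeta_0$. Put $q_0:=q(\zeta_0)$ and
\[
v:=p(\zeta)q_0,\qquad w:=(q_0p(\zeta)q_0)^{-1}q_0p(\zeta),
\]
where the inverse is taken in the finite algebra $q_0\cN q_0$. For $\zeta$ near $\zeta_0$, these are holomorphic and $wv=q_0$. The idempotent $vw$ is close to $p(\zeta)$ and satisfies $p(\zeta)vw=vw=vw\,p(\zeta)$, so $vw=p(\zeta)$. The range projections of $v$ and $w^*$ are $q$ and $q'$. By polar decomposition and the multiplicativity of the Fuglede--Kadison determinant \cite{FK} on $q_0\cN q_0$,
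\[
u=\cT(\log v^*v)+\cT(\log ww^*).
\]

Write $g:=v^*v$ and $\dot v:=\partial v/\partial\zeta_j$. Then $q=vg^{-1}v^*$, and
\[
\frac{\partial^2}{\partial\zeta_j\partial\bar\zeta_j}\cT(\log g)
=\cT\big(g^{-1}\dot v^*\dot v-g^{-1}\dot v^*vg^{-1}v^*\dot v\big)
=\|(1-q)\dot vg^{-1/2}\|_2^2.
\]
Differentiating $qv=v$ in $k_j$ gives $(1-q)\dot v=(1-q)(\delta_jq)v$. So the last expression equals $\|b_j(q)\|_2^2$. The same computation for the antiholomorphic family $w^*$ gives $\|b_j(q')\|_2^2$. Since $u$ does not depend on $k$, we conclude from \eqref{eq:trace} that
\[
\sum_j\frac{\partial^2u}{\partial y_j^2}=4\sum_j\big(\|b_j(q)\|_2^2+\|b_j(q')\|_2^2\big)\geq\frac4\pi|\Ch(p)|.
\]
Thus $u(y)-\pi^{-1}|\Ch(p)||y|^2$ is subharmonic, and $\max_{|y|=Y}u\geq\pi^{-1}|\Ch(p)|Y^2$ for every $Y$. Comparing with \eqref{eq:upper} as $Y\to\infty$ finishes the proof.
\end{proof}

\begin{exmp}
Let $p$ be the projection onto the lowest Landau level in a magnetic field $B>0$. Its integral kernel has modulus $\frac{B}{2\pi}e^{-B|x-x'|^2/4}$. We have $\rho=B/2\pi$ and $|\Ch(p)|=1$, and the assumption of Theorem \ref{thm:sharp} holds for every $a<B/4$. As $a\to B/4$, the bound $\pi\rho/2a$ tends to $1$. Hence the constant is optimal: no homogeneous projection with the same density and nonzero integer Chern number has a larger Gaussian decay rate than the lowest Landau level.
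\end{exmp}

\end{document}
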